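\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\dpl}{\partial_{\mathrm{pl}}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Ch}{Ch}
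\DeclareMathOperator{\Conf}{Conf}

\title[Heavy trees and forests]{Heavy trees and forests: A signed exponential
formula, with applications to Ramadas's filtration of $H_*(\Mb_{0,n})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A sum over trees of a product of vertex weights can be evaluated by one
compositional inversion, and signs in the weights can make each contraction class
of trees count once. Moerman and Williams enumerated contracted Grassmannian trees
and forests in this way. We adapt their method to stable trees, with virtual
representations of symmetric groups as the weights.

We apply it to the homology of the moduli space of stable $n$-pointed rational
curves. Ramadas filtered this homology by the partition that records the dimensions
of the factors of a boundary stratum. The graded pieces were known for partitions
with at most two parts, and their dimensions in general were the subject of a
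conjecture of Ramadas and Silversmith (2020). For every partition we determine the
dimension, a basis, the relations and the $S_n$-character. We also show that a piece
is a permutation representation whenever no part occurs three times.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The moduli space $\Mb_{0,n}$ of stable rational curves with $n$ marked points is
stratified by trees. Each closed stratum is a product of smaller moduli spaces, one
for each internal vertex of its tree. Keel \cite{Kee} showed that the classes of the
$k$-dimensional strata span $H_{2k}(\Mb_{0,n})$, and Kontsevich--Manin \cite{KM}
described the relations among them. Taken as a whole, this group is well understood.
Its dimension was computed in \cite{Kee,Man,Get}, bases appear in \cite{Yuz,Dot},
and its character under the symmetric group $S_n$ is given by work of Getzler
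\cite{Get}, Bergstr\"om--Minabe \cite{BM} and Choi--Kiem--Lee \cite{CKL1,CKL2}. See
\cite{CK} for a recent survey.

Much less is known once the strata are sorted by shape. The \emph{type} of a
$k$-dimensional stratum is the partition of $k$ listing the positive dimensions of
its factors. Let $Q_n^\lambda$ be the span of the strata of type $\lambda$ or finer,
modulo the span of those of strictly finer type. Ramadas \cite{Ram1} introduced this
filtration and proved that it is preserved by Hurwitz correspondences, the
multivalued maps that arise in Thurston's characterization of rational functions.
The spaces $Q_n^\lambda$ are therefore the diagonal blocks of the action of any such
correspondence. Filtering only by the number $r$ of parts gives coarser pieces
$Q^r_{k,n}$. Ramadas \cite{Ram2} computed $Q^1_{k,n}$, and Ramadas--Silversmith
\cite{RS} computed $Q^2_{k,n}$. Both are permutation representations, while a
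computer calculation in \cite{RS} shows that $Q^3_{3,9}$ is not. That paper ends
with a conjectural formula for $\dim Q^r_{k,n}$. The difficulty, as its authors
explain, is that the Kontsevich--Manin relations mix strata of different types. To
our knowledge, no general formula has been proved for any $r\ge3$.

Our aim is to determine all the graded pieces. We prove that for all $r,k\ge1$ and
$n\ge3$,
\begin{equation}\label{eq:intro-dim}
\dim Q^r_{k,n}=\frac1{r!}
\sum_{\substack{a_1+\dots+a_r=k\\ a_i\ge1}}\;
\sum_{\substack{d_0+d_1+\dots+d_r=n+r-2\\ d_0\ge0,\;\; d_i\ge a_i+2}}
\binom{n+r-2}{d_0,d_1,\dots,d_r},
\end{equation}
which settles the question of their dimensions. More strongly, we find the character
of every $Q_n^\lambda$. Let $h_d$ be the complete symmetric function, let square
brackets denote plethysm, and define $T$ by
$T=h_1+\sum_{a\ge1}u_a\sum_{d\ge a+2}h_d[T]$. Then
\begin{equation}\label{eq:intro-ch}
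1+h_1+h_2+\sum_{n\ge3}\sum_\lambda u_{\lambda_1}u_{\lambda_2}\cdots\ch Q_n^\lambda
=\Bigl(\sum_{d\ge0}h_d[T]\Bigr)
\Bigl(1-\sum_{a\ge1}u_a\sum_{i\ge0}h_{a+2+2i}[T]\Bigr).
\end{equation}
Along the way we obtain a basis of strata adapted to the whole filtration, and we
identify the relations that hold inside each of its steps.

The method comes from the work of Moerman and Williams \cite{MW} on the momentum
amplituhedron. They evaluate a sum over series-reduced planar trees by compositional
inversion, put signs in the vertex weights so that trees related by contraction
contribute a total of one, and then pass from trees to forests. We do the same for
non-planar trees, with signed cohomology groups of the open moduli spaces as weights.
This produces virtual characters. To identify them with the $Q_n^\lambda$, we show
that the cancellation of signs is realized by an exact sequence. Several ingredients
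are known. The resolution of $H_{2k}(\Mb_{0,n})$ that we start from, and the
characters of the vertex weights, are Getzler's \cite{Get}. The tree formula is a
form of a theorem of Getzler--Kapranov \cite{GK}. Our contracted trees are the
weighted rooted trees of \cite{CKL1}, which also index Yuzvinsky's basis \cite{Yuz}.
The new point is that Getzler's resolution stays exact when it is cut into pieces by
type (Theorem~\ref{thm:acyclic}).

Section~\ref{sec:exp} collects Lagrange inversion, plethysm and the exponential
formula for stable trees. In Section~\ref{sec:trees} we count contracted weighted
trees, and then evaluate the signed sum over all weighted trees.
Section~\ref{sec:perm} extracts permutation characters from that sum.
Section~\ref{sec:moduli} turns to $\Mb_{0,n}$ and proves \eqref{eq:intro-dim} and
\eqref{eq:intro-ch}. An appendix tabulates small cases. All varieties are complex,
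and all homology and cohomology has rational coefficients.

\section{The exponential formula for stable trees}\label{sec:exp}

The results of this section are standard. We state them in the forms that we need.

\subsection{Lagrange inversion}

\begin{theorem}[see \cite{Ges}]\label{thm:lagrange}
Let $\Bbbk$ be a commutative $\Q$-algebra, let $\phi\in x^2\Bbbk[[x]]$, and let
$y\in x\Bbbk[[x]]$ be the solution of $y=x+\phi(y)$. For every $\Psi\in\Bbbk[[x]]$,
\[
\Psi(y)=\Psi(x)+\sum_{r\ge1}\frac1{r!}\,\frac{d^{r-1}}{dx^{r-1}}
\bigl(\Psi'(x)\phi(x)^r\bigr).
\]
\end{theorem}

\subsection{Symmetric functions and plethysm}

We use the notation $h_d,e_d,p_d$ of \cite{Mac}. We work with infinite sums of
homogeneous symmetric functions whose coefficients lie in $\Q[t,u_1,u_2,\dots]$. Put
$u_0=1$, and $u_\lambda=\prod_iu_{\lambda_i}$ for a partition $\lambda$. The plethysm
$f[g]$ is multiplicative in $f$ and linear in $f$ over the coefficient ring, and
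$p_k[g]$ is obtained from $g$ by the substitutions $p_i\mapsto p_{ik}$,
$t\mapsto t^k$, $u_a\mapsto u_a^k$. We write $f'=\partial f/\partial p_1$, so that
$h_d'=h_{d-1}$ and $(f[g])'=f'[g]\,g'$.

Let $\Omega=\sum_{d\ge0}h_d$, let $\Omega_\ev$ and $\Omega_\odd$ be its parts of even
and odd degree, and put $\Exp(g)=\Omega[g]$. We will use the rules
\begin{gather}
h_d[f+g]=\sum_{j=0}^dh_{d-j}[f]\,h_j[g],\label{eq:sum}\\
h_2[f-g]=h_2[f]-fg+e_2[g],\qquad e_2[f-g]=e_2[f]-fg+h_2[g],\label{eq:diff}\\
h_2[\Omega]=\Omega\,\Omega_\ev,\qquad e_2[\Omega]=\Omega\,\Omega_\odd.\label{eq:parity}
\end{gather}
The last line follows from
$p_2[\Omega]=\exp\sum_kp_{2k}/k=\Omega\,(\Omega_\ev-\Omega_\odd)$.

A \emph{graded species} $V$ assigns a finite-dimensional vector space $V(S)$ to each
finite set $S$, functorially in bijections. The space is graded by an integer degree
$j$ and by a monomial $u_\lambda$. Its characteristic is
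\[
\ch V=\sum_{n,j,\lambda}(-1)^j\,u_\lambda\,\ch V(\{1,\dots,n\})_{j,\lambda},
\]
where $\ch$ on the right is the Frobenius characteristic. Tensor products follow the
Koszul sign rule in $j$. Then products and compositions of species correspond to
products and plethysms, and $S\mapsto V(S\sqcup\{*\})$ has characteristic $(\ch V)'$;
see \cite[\S7]{GK}.

\subsection{Sums over stable trees}

\begin{definition}
A \emph{stable tree} on a finite set $I$, $|I|\ge3$, is a tree whose leaves are
labelled bijectively by $I$ and whose other vertices have degree at least $3$. From
now on, \emph{vertex} means a vertex that is not a leaf. We write $\Fl(v)$ for the
set of edges at $v$.
\end{definition}

The next result is the non-planar, equivariant counterpart of the tree formula in
\cite[\S2.3]{MW}. It is proved in \cite[\S7]{GK} in terms of a Legendre transform,
and for species of sets it is the dissymmetry theorem of \cite[\S4.1]{BLL}. We
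include the short proof.

\begin{theorem}\label{thm:tree}
Let $V$ be a graded species that vanishes on sets with fewer than three elements, and
let $f=\ch V$. Define
\[
\mathbb TV(I)=\bigoplus_\tau\bigotimes_{v}V(\Fl(v)),
\]
where $\tau$ runs over the stable trees on $I$ and $v$ over the vertices of $\tau$.
Let $R$ be the unique series without constant term that satisfies $R=h_1+f'[R]$. Then
\[
\ch\mathbb TV=f[R]-e_2[R-h_1].
\]
\end{theorem}

\begin{proof}
A \emph{branch} on a set $J$ is a single leaf if $|J|=1$, and a stable tree on
$J\sqcup\{*\}$ if $|J|\ge2$. Decorate its vertices by $V$. Removing the vertex next
to $*$ shows that the characteristic of decorated branches satisfies $R=h_1+f'[R]$.
The solution is unique because $f'$ has no terms of degree less than $2$.

Let $Z_0(\tau)$ be the vector space spanned by the vertices of $\tau$. Let
$Z_1(\tau)$ be spanned by the oriented edges joining two vertices, with reversal
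acting by $-1$. Since $\tau$ is a tree, $0\to Z_1(\tau)\to Z_0(\tau)\to\Q\to0$ is
exact, and it is natural under relabelling. Tensor it with $\bigotimes_vV(\Fl(v))$
and sum over $\tau$. A tree with a chosen vertex is a $V$-structure on a set of
branches, so the middle term has characteristic $f[R]$. A chosen edge cuts the tree
into two branches, neither of them a single leaf, and reversal exchanges them. So the
left term has characteristic $e_2[R-h_1]$.
\end{proof}

\section{Weighted trees and forests}\label{sec:trees}

We now introduce the trees and the vertex weights to which Theorem~\ref{thm:tree}
will be applied. The filtration itself does not appear until
Section~\ref{sec:moduli}.

\subsection{Weighted trees and their contractions}

\begin{definition}
A \emph{weighted tree} is a stable tree with an integer \emph{weight}
$0\le a(v)\le\deg(v)-3$ at each vertex. A vertex is \emph{plain} if $a(v)=0$ and
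\emph{heavy} otherwise. The \emph{type} of the tree is the partition formed by the
weights of its heavy vertices. The \emph{defect} of $v$ is
$\delta(v)=\deg(v)-3-a(v)$, and the defect of the tree is $\sum_v\delta(v)$. A tree
of defect $0$ is \emph{tight}.
\end{definition}

Suppose that a leaf $*$ has been chosen. We picture it at the bottom and call the
adjacent vertex the \emph{root}. Each edge then has an upper and a lower end, and
each vertex $v$ has a set $\Ch(v)$ of $\deg(v)-1$ children, which may be leaves.

\begin{definition}\label{def:contracted}
A weighted tree on $J\sqcup\{*\}$ is \emph{contracted} if every vertex other than the
root is heavy. The \emph{contraction} of a weighted tree is obtained by contracting
each edge whose upper end is a plain vertex. Each merged vertex keeps the weight of
its lowest member.
\end{definition}

Contraction preserves the type, and its result is a contracted weighted tree. Every
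contracted tree is the contraction of a tight one. To see this, divide the children
of each vertex $w$ into $a(w)+2$ nonempty blocks, and join up each block by a tree
with trivalent vertices.

A \emph{heavy tree} on $J$ is a single leaf if $|J|=1$, and otherwise a weighted tree
on $J\sqcup\{*\}$ with all vertices heavy. A contracted tree with a heavy root is a
heavy tree. If the root is plain, deleting it leaves a forest of at least two heavy
trees. Hence, for $|J|\ge2$, contracted trees on $J\sqcup\{*\}$ are the same as
forests of heavy trees with leaf set $J$. We begin by counting them.

\begin{theorem}\label{thm:count}
Let $n\ge3$, and let $\lambda$ be a partition with $r$ parts, of which $m_a$ are equal
to $a$. The number of contracted trees of type $\lambda$ with $n$ leaves, including
$*$, is
\begin{equation}\label{eq:count}
c_n(\lambda)=\frac1{m_1!\,m_2!\cdots}
\sum_{\substack{d_0+d_1+\dots+d_r=n+r-2\\ d_0\ge0,\;\; d_i\ge\lambda_i+2}}
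\binom{n+r-2}{d_0,d_1,\dots,d_r}.
\end{equation}
\end{theorem}

\begin{proof}
Put $\phi_a(x)=\sum_{d\ge a+2}x^d/d!$ and $\phi=\sum_{a\ge1}u_a\phi_a$. A vertex of
weight $a$ has at least $a+2$ children. So the exponential generating function $y$
of heavy trees, with type marked by $u_\lambda$, satisfies $y=x+\phi(y)$. Forests are
counted by $e^y$. For $r=0$ both sides of \eqref{eq:count} equal $1$. For $r\ge1$,
Theorem~\ref{thm:lagrange} shows that the coefficient of $u_\lambda$ in $e^y$ is
\[
\frac1{m_1!\,m_2!\cdots}\,\frac{d^{r-1}}{dx^{r-1}}
\bigl(e^x\phi_{\lambda_1}(x)\cdots\phi_{\lambda_r}(x)\bigr).
\]
Now take the coefficient of $x^{n-1}/(n-1)!$.
\end{proof}

\begin{remark}
The sum \eqref{eq:count} counts collections of $r$ disjoint weighted subsets of a set
of size $n+r-2$. This reflects the known bijections between rooted trees and set
partitions; compare \cite{Gai}.
\end{remark}

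\subsection{The signed vertex weights}

For a set $S$ with $|S|\ge3$, let $\M_S$ be the space of configurations of distinct
points on $\PP^1$ indexed by $S$, modulo $\mathrm{PGL}_2$. It is the complement of an
affine hyperplane arrangement in $\C^{|S|-3}$. Its cohomology is generated by the
logarithmic differentials of cross-ratios. Thus $H^j(\M_S)$ is pure of weight $2j$,
and it vanishes for $j>|S|-3$; see \cite{Get}. For $a\ge0$ define
\begin{gather*}
\mu_a=\sum_{m\ge a+3}(-1)^{m-3-a}\ch H^{m-3-a}(\M_{0,m}),\\
W_a=\sum_{i\ge0}h_{a+3+2i},\qquad F_a=W_a+W_a'=\sum_{d\ge a+2}h_d .
\end{gather*}
The following lemma is a convenient form of Getzler's computation of these characters
\cite[\S5]{Get}.

\begin{lemma}\label{lem:vertex}
For every $a\ge0$ we have $\mu_a[\Omega-1]=\Omega\,W_a$ and $\mu_a'[\Omega-1]=F_a$.
\end{lemma}

\begin{proof}
For each $S_m$-variety $X$ below, let $\chi(X)$ be the alternating sum of the
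characteristics of the groups $H^i_c(X)$, with the part of weight $2w$ multiplied by
$t^w$. This invariant is additive over stratifications. Purity and Poincar\'e duality
give $\sum_m\chi(\M_{0,m})=\sum_at^a\mu_a$.

Let $\Conf_m\subset(\PP^1)^m$ be the locus of distinct points. For $m\ge3$ it is an
$S_m$-equivariant principal bundle over $\M_{0,m}$ for the connected group
$\mathrm{PGL}_2$, so $\chi(\Conf_m)=(t^3-t)\chi(\M_{0,m})$. Removing the diagonal
from $(\PP^1)^2$ gives $\chi(\Conf_2)=t^2h_2+te_2$. Therefore
\[
\mathcal C:=\sum_{m\ge0}\chi(\Conf_m)=1+(1+t)h_1+t^2h_2+te_2+(t^3-t)\sum_at^a\mu_a.
\]
Sorting the points of $(\PP^1)^m$ by which coordinates coincide, we get
\[
\mathcal C[\Omega-1]=\Exp((1+t)h_1)=\Omega\sum_{d\ge0}t^dh_d .
\]
By \eqref{eq:diff} and \eqref{eq:parity}, $h_2[\Omega-1]=\Omega\,\Omega_\ev-\Omega$
and $e_2[\Omega-1]=\Omega\,\Omega_\odd-\Omega+1$. Substituting these gives
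\[
(t^3-t)\sum_at^a\mu_a[\Omega-1]
=\Omega\Bigl(\sum_{d\ge3\text{ odd}}(t^d-t)h_d+\sum_{d\ge4\text{ even}}(t^d-t^2)h_d\Bigr).
\]
After division by $t^3-t$, the coefficient of $\Omega h_d$ is the sum of the $t^a$
with $0\le a\le d-3$ and $a\equiv d-3\pmod 2$. This proves the first identity. The
second follows by differentiating it, since $\Omega'=\Omega$.
\end{proof}

\begin{remark}\label{rem:sign}
For $a=0$ the lemma says that $R=\Omega-1$ solves $R=h_1+\mu_0'[R]$. In other words,
all the rooted trees with plain vertices on a given set of leaves add up to a single
trivial representation. In \cite[\S3.2]{MW} the weight $(-1)^{d-1}$ does the same job
for planar trees of one colour.
\end{remark}

\subsection{The signed sum over weighted trees}

To a weighted tree $\tau$ we attach the space
\[
\cH(\tau)=\bigotimes_vH^{\delta(v)}(\M_{\Fl(v)}).
\]
Let $C^\lambda_j$ be the direct sum of the $\cH(\tau)$ over the weighted trees on
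$\{1,\dots,n\}$ of type $\lambda$ and defect $j$. It is a representation of $S_n$,
and we put
\[
G_n^\lambda=\sum_j(-1)^j\ch C^\lambda_j .
\]
No leaf is distinguished in this definition. Finally, let
\begin{equation}\label{eq:T}
W=\sum_{a\ge1}u_aW_a,\qquad F=W+W'=\sum_{a\ge1}u_aF_a,\qquad T=h_1+F[T],
\end{equation}
where $T$ has no constant term. Thus $T$ is the characteristic of the species of heavy
trees.

\begin{theorem}\label{thm:signed}
We have
\begin{equation}\label{eq:signed}
1+h_1+h_2+\sum_{n\ge3}\sum_\lambda u_\lambda G_n^\lambda=\Exp(T)\bigl(1-W'[T]\bigr).
\end{equation}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:tree} to $V(S)=H^*(\M_S)$, with $H^j$ placed in degree $j$ and
marked by $u_{|S|-3-j}$. Then $f=\sum_{a\ge0}u_a\mu_a$, and $\ch\mathbb TV$ is the
double sum in \eqref{eq:signed}.

Put $E=\Exp(T)$. We claim that $R=E-1$. Indeed, Lemma~\ref{lem:vertex} and
\eqref{eq:T} give
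\[
f'[E-1]=F_0[T]+F[T]=(E-1-T)+(T-h_1)=E-1-h_1 .
\]
Since $W_0=\Omega_\odd-h_1$, the same lemma and \eqref{eq:parity} give
\[
f[R]=E\bigl(W_0[T]+W[T]\bigr)=e_2[E]-ET+E\,W[T].
\]
By \eqref{eq:diff},
\[
e_2[R-h_1]=e_2[E]-E(1+h_1)+1+h_1+h_2 .
\]
Subtracting, we find that the left side of \eqref{eq:signed} equals
\begin{equation}\label{eq:L}
\cL(T),\qquad\text{where}\quad\cL(Y):=\Exp(Y)\bigl(1+h_1-Y+W[Y]\bigr).
\end{equation}
It remains to use $T-h_1=W[T]+W'[T]$.
\end{proof}

\section{Small partitions and permutation characters}\label{sec:perm}

The right side of \eqref{eq:signed} counts forests of heavy trees, minus certain
forests with a marked component. In this section we carry out part of that
cancellation. Let $G^{(r)}$ be the sum of $u_\lambda G_n^\lambda$ over all $n$ and all
$\lambda$ with $r$ parts.

\begin{corollary}\label{cor:small}
We have $G^{(1)}=\Omega\,W$, $G^{(2)}=\Omega\,h_2[F]$, and
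\[
G^{(3)}=\Omega\,\bigl(h_3[F]+W''\,h_2[F]+W'\,e_2[F]\bigr).
\]
\end{corollary}

\begin{proof}
Write $T=h_1+T_1+T_2+\cdots$, where $T_i$ has degree $i$ in the variables $u_a$. By
\eqref{eq:sum},
\[
T_1=F,\qquad T_2=F'F,\qquad T_3=(F')^2F+F''h_2[F].
\]
Up to degree $3$ in these variables,
\begin{align*}
\Exp(T)/\Omega&=1+F+\bigl(F'F+h_2[F]\bigr)+\bigl(T_3+F'F^2+h_3[F]\bigr),\\
W'[T]&=W'+W''F+\bigl(W''F'F+W'''h_2[F]\bigr).
\end{align*}
Substitute these in \eqref{eq:signed}, and use $F=W+W'$ and $F^2=h_2[F]+e_2[F]$.
\end{proof}

The first two expressions are visibly characteristics of permutation representations.
The next theorem extends this to partitions with any number of parts.

\begin{theorem}\label{thm:perm}
If no part of $\lambda$ occurs more than twice, then $G_n^\lambda$ is the
characteristic of a permutation representation of $S_n$ for every $n\ge3$.
\end{theorem}

\begin{proof}
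Call a series \emph{positive} if, in each degree, the coefficient of each $u_\lambda$
is the characteristic of a permutation representation. Sums and products of positive
series are positive, and so is $h_d[g]$ for positive $g$. Write $\equiv$ for
congruence modulo the ideal generated by $u_1^3,u_2^3,\dots$. By \eqref{eq:L}, we must
show that $\cL(T)$ is congruent to a positive series.

List the unlabelled heavy trees $\sigma_0,\sigma_1,\dots$ by weakly increasing number
of leaves, so that $\sigma_0$ is a single leaf. Each has a positive characteristic.
Namely, $\ch\sigma_0=h_1$, and if the root of $\sigma$ has weight $a$ and carries $m_i$
copies of $\sigma_i$, then $\ch\sigma=u_a\prod_ih_{m_i}[\ch\sigma_i]$. The partial
sums $Y_s=\sum_{i<s}\ch\sigma_i$ converge to $T$ degree by degree. So it suffices to
show by induction on $s\ge1$ that $\cL(Y_s)$ is congruent to a positive series. To
begin, $\cL(Y_1)=\Omega(1+W)$.

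For the inductive step put $Y=Y_s$, $A=\ch\sigma_s$ and $E=\Exp(Y)$. The series
$h_1+F[Y]$ is the sum of $\ch\sigma$ over $\sigma_0$ and all $\sigma$ whose root
carries only trees among $\sigma_0,\dots,\sigma_{s-1}$. These include
$\sigma_0,\dots,\sigma_s$. Hence $B=h_1+F[Y]-Y-A$ is positive, and
\begin{equation}\label{eq:LY}
\cL(Y)=E\bigl(1+A+B-W'[Y]\bigr).
\end{equation}
Since $A$ is divisible by some $u_a$, every term of degree at least $3$ in $A$ is
congruent to $0$. So \eqref{eq:sum} gives
\[
\cL(Y+A)\equiv\bigl(1+A+h_2[A]\bigr)
\Bigl(\cL(Y)+E\bigl(-A+W'[Y]\,A+W''[Y]\,h_2[A]\bigr)\Bigr).
\]
Expand, using \eqref{eq:LY} in the product $A\,\cL(Y)$. All negative terms cancel or
lie in the ideal, and we are left with
\[
\cL(Y+A)\equiv\bigl(1+h_2[A]\bigr)\cL(Y)
+E\bigl(AB+W'[Y]\,A^2+W''[Y]\,h_2[A]\bigr).
\]
By induction, the right side is congruent to a positive series.
\end{proof}

\section{The homology of $\Mb_{0,n}$}\label{sec:moduli}

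We now show that $G_n^\lambda$ is the character of a graded piece of Ramadas's
filtration, and that $c_n(\lambda)$ is its dimension. Fix $n\ge3$ and $k\ge0$.

\subsection{Boundary strata and Ramadas's filtration}

The space $\Mb_{0,n}$ is the disjoint union of the strata
$\M_\tau=\prod_v\M_{\Fl(v)}$, indexed by the stable trees $\tau$ on $\{1,\dots,n\}$.
We identify a stable tree with its unique tight weighting. Its type is then a
partition of $\dim\M_\tau$, as in the introduction.

Write $\nu\le\lambda$ if $\nu$ can be obtained from $\lambda$ by splitting parts. An
\emph{ideal} is a set $\cI$ of partitions of $k$ that is closed under splitting parts.

\begin{definition}[\cite{Ram1,RS}]
For an ideal $\cI$, let $\Lambda^\cI\subseteq H_{2k}(\Mb_{0,n})$ be the span of the
classes $[\Mb_\tau]$ of the closed strata whose type lies in $\cI$. Put
\[
Q_n^\lambda=\Lambda^{\{\nu\le\lambda\}}/\Lambda^{\{\nu<\lambda\}},\qquad
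Q^r_{k,n}=\Lambda^{\{\ell(\nu)\ge r\}}/\Lambda^{\{\ell(\nu)\ge r+1\}},
\]
where $\ell(\nu)$ is the number of parts of $\nu$.
\end{definition}

\subsection{The residue complex}

The following standard consequence of mixed Hodge theory was applied to $\Mb_{0,n}$ in
\cite[\S3]{Get}. We will also need it for projective space.

\begin{lemma}\label{lem:residue}
Let $X$ be a smooth projective variety with a finite stratification by smooth connected
subvarieties $S$. Suppose that each $H^j(S)$ is pure of weight $2j$. Put
\[
C_j(X,k)=\bigoplus_{\dim S=k+j}H^j(S)\cong\bigoplus_{\dim S=k+j}H^{\mathrm{BM}}_{2k+j}(S),
\]
and let $\partial$ be the connecting homomorphism in Borel--Moore homology. Then
$C_\bullet(X,k)$ is a resolution of $H_{2k}(X)$, with $1\in H^0(S)$ mapping to
$[\overline S]$. It is equivariant for automorphisms of $X$ that permute the strata.
\end{lemma}

\begin{proof}
Filtering $X$ by the dimension of the strata gives a spectral sequence of mixed Hodge
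structures
\[
E^1_{p,q}=\bigoplus_{\dim S=p}H^{\mathrm{BM}}_{p+q}(S)\ \Longrightarrow\ H_{p+q}(X);
\]
see \cite{PS} for the Hodge theory. Its row $q=k$ is $C_\bullet(X,k)$. By Poincar\'e
duality, $H^{\mathrm{BM}}_{p+q}(S)=H^{p-q}(S)(p)$ is pure of weight $-2q$. The
differentials after $d^1$ change $q$, so they vanish. Thus $E^2_{p,q}$ is a
subquotient of $H_{p+q}(X)$, which is pure of weight $-(p+q)$. It follows that
$E^2_{p,q}=0$ unless $p=q$, and that $E^2_{k,k}=H_{2k}(X)$.
\end{proof}

The component of $\partial$ from $S$ to $S'$ vanishes unless $S'$ has codimension one
in $\overline S$. In that case it is the connecting homomorphism of the pair
$(S\cup S',S')$, which in our examples is the residue along a smooth divisor.

Let $C=C_\bullet(\Mb_{0,n},k)$. By the K\"unneth formula, $C_j$ is the direct sum of the
spaces $\cH(\tau)$ over the weighted trees of total weight $k$ and defect $j$. In
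particular $C_0$ has a basis indexed by the $k$-dimensional strata. The differential
is a sum over the ways of splitting one vertex $v$ into two adjacent vertices $v',v''$.
Each term applies the residue
\[
H^{\delta(v)}(\M_{\Fl(v)})\longrightarrow
H^{\delta(v)-1}(\M_{\Fl(v')}\times\M_{\Fl(v'')})
\]
to the factor at $v$, with the Koszul sign, and leaves the other factors alone. We
have $\deg v'+\deg v''=\deg v+2$, and the defect drops by one. Hence every K\"unneth
component of the result satisfies
\begin{equation}\label{eq:split}
a(v')+a(v'')=a(v).
\end{equation}

So $\partial$ either preserves the type or splits one part in two. For each ideal $\cI$,
the trees with type in $\cI$ therefore span a subcomplex $C^\cI$. The quotient
$C^{\{\nu\le\lambda\}}/C^{\{\nu<\lambda\}}$ is a complex $C^\lambda$ of
$S_n$-representations, and its terms are the spaces $C^\lambda_j$ of
Section~\ref{sec:trees}. Its differential consists of the terms of $\partial$ in which
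at least one of $v',v''$ is plain.

\subsection{Contracting the plain vertices}

The homology of $C^\lambda$ can be computed without regard to the group action, so we
now choose the leaf $*=n$. When a vertex is split, let $v''$ be the upper of the two new
vertices. Let $\dpl$ be the sum of the terms of $\partial$ in which $v''$ is plain.

For a set $J$ and an integer $0\le a\le|J|-2$, let $K_a(J)$ be the direct sum of the
$\cH(\tau)$ over the weighted trees on $J\sqcup\{*\}$ whose root has weight $a$ and whose
other vertices are plain. We grade it by defect and give it the map $\dpl$.

\begin{lemma}\label{lem:factor}
Each $K_a(J)$ is a complex. Moreover, $C^\lambda$ has a finite filtration whose
associated graded complex is
\[
(C^\lambda,\dpl)\cong\bigoplus_{\sigma}\bigotimes_{w}K_{a(w)}(\Ch(w)).
\]
Here $\sigma$ runs over the contracted trees of type $\lambda$, and $w$ over the vertices
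of $\sigma$.
\end{lemma}

\begin{proof}
Let $s(\tau)$ be the sum, over the heavy vertices $v$ of $\tau$, of the number of leaves
above $v$. The terms of $\dpl$ preserve $s$. In any other term of the differential of
$C^\lambda$, the vertex $v'$ is plain and $v''$ takes over the weight of the heavy vertex
$v$. Since $v'$ has a child other than $v''$, there are fewer leaves above $v''$ than
above $v$, and $s$ decreases. So $s$ defines a filtration with associated graded complex
$(C^\lambda,\dpl)$. In particular $\dpl^2=0$.

The terms of $\dpl$ also preserve the contraction of a tree. A tree with contraction
$\sigma$ is obtained by replacing each vertex $w$ of $\sigma$, independently, with a tree
on $\Ch(w)\sqcup\{*\}$ whose root has weight $a(w)$ and whose other vertices are plain.
The map $\dpl$ acts on one of these pieces at a time, with the Koszul sign. This gives
the decomposition. Taking $\sigma$ with one vertex shows that $K_a(J)$ is a complex.
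\end{proof}

The next lemma is the homological form of the cancellation in Remark~\ref{rem:sign} and
Lemma~\ref{lem:vertex}. Its proof is modelled on Kapranov's morphism from
$\Mb_{J\sqcup\{*\}}$ to projective space \cite{Kap}.

\begin{lemma}\label{lem:K}
The homology of $K_a(J)$ is one-dimensional and lies in degree $0$. It is spanned by the
class of any tight tree occurring in $K_a(J)$.
\end{lemma}

\begin{proof}
For $a=0$ all vertices are plain, so $K_0(J)=C_\bullet(\Mb_{J\sqcup\{*\}},0)$. By
Lemma~\ref{lem:residue} this resolves $H_0=\Q$, and each trivalent tree maps to the class
of a point.

Now let $a\ge1$. The children of the root of a tree define a set partition $\pi$ of $J$,
with $|\pi|\ge a+2$ blocks. Splitting a vertex other than the root preserves $\pi$.
Splitting the root lowers $|\pi|$ by $\deg(v'')-2\ge1$. So we may filter $K_a(J)$ by
$|\pi|$. The associated graded complex is
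\[
\bigoplus_\pi H^{|\pi|-2-a}(\M_{\pi\sqcup\{*\}})\otimes
\bigotimes_{B\in\pi,\ |B|\ge2}K_0(B).
\]
By the case $a=0$, the first page of the spectral sequence is
\begin{equation}\label{eq:E1}
\bigoplus_\pi H^{|\pi|-2-a}(\M_{\pi\sqcup\{*\}}),
\end{equation}
with the summand for $\pi$ in total degree $|\pi|-2-a$. The total degree determines the
filtration degree, so $d^1$ is the only differential that can be nonzero. To compute it,
represent the generator of each $H_0(K_0(B))$ by a trivalent tree. The terms of $\dpl$
that lower $|\pi|$ by exactly one split a trivalent vertex off the root. Thus $d^1$ is the
sum, over the partitions $\pi'$ obtained by merging two blocks of $\pi$, of the connecting
homomorphisms of the pairs
\begin{equation}\label{eq:pair}
\bigl(\M_{\pi\sqcup\{*\}}\cup\M_{\pi'\sqcup\{*\}},\ \M_{\pi'\sqcup\{*\}}\bigr)
\quad\text{in }\Mb_{\pi\sqcup\{*\}}.
\end{equation}
No Koszul signs arise, because the other factors have degree $0$.

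Consider $\PP_J=\PP(\C^J/\C\cdot(1,\dots,1))\cong\PP^{|J|-2}$, stratified by which
coordinates are equal. Its strata are indexed by the set partitions $\pi$ of $J$ with at
least two blocks. The stratum for $\pi$ parametrizes $|\pi|$ distinct points of $\C$
modulo affine maps. Placing $*$ at infinity identifies it with $\M_{\pi\sqcup\{*\}}$. The
union of the strata for $\pi$ and $\pi'$ is isomorphic to the pair \eqref{eq:pair}, since
both parametrize such configurations with the two chosen points allowed to collide.
Therefore \eqref{eq:E1}, with the differential $d^1$, is the complex $C_\bullet(\PP_J,a)$.

By Lemma~\ref{lem:residue}, this complex resolves $H_{2a}(\PP^{|J|-2})=\Q$. A tight tree
maps to the class of a linear subspace of dimension $a$, which is nonzero.
\end{proof}

For each contracted tree $\sigma$ on $\{1,\dots,n\}$ of total weight $k$, choose any tight
tree $\hat\sigma$ whose contraction is $\sigma$.

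\begin{theorem}\label{thm:acyclic}
For every partition $\lambda$ of $k$ we have $H_j(C^\lambda)=0$ for $j>0$. The classes of
the trees $\hat\sigma$ of type $\lambda$ form a basis of $H_0(C^\lambda)$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:factor} and~\ref{lem:K} and the K\"unneth formula, the homology of
$(C^\lambda,\dpl)$ lies in degree $0$ and has the classes of the $\hat\sigma$ as a basis.
The spectral sequence of the filtration in Lemma~\ref{lem:factor} is thus concentrated in
one total degree, and it degenerates. Every element of $C^\lambda_0$ is a cycle, so the
$\hat\sigma$ lift this basis to a basis of $H_0(C^\lambda)$.
\end{proof}

\subsection{Enumerating the graded pieces}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $n\ge3$, and let $\lambda$ be a partition of $k\ge0$.
\begin{enumerate}
\item The dimension of $Q_n^\lambda$ is the number $c_n(\lambda)$ given by
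\eqref{eq:count}.
\item We have $\ch Q_n^\lambda=G_n^\lambda$. Hence \eqref{eq:intro-ch} holds.
\item There is an isomorphism of $S_n$-representations
$Q^r_{k,n}\cong\bigoplus_{\ell(\nu)=r}Q_n^\nu$, where $\nu$ runs over partitions of $k$.
Hence \eqref{eq:intro-dim} holds.
\item For every ideal $\cI$, the classes $[\Mb_{\hat\sigma}]$ with $\sigma$ of type in
$\cI$ form a basis of $\Lambda^\cI$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cI\subseteq\cJ$ be ideals. We can pass from $\cI$ to $\cJ$ through ideals by adding
one partition at a time. So $C^\cJ/C^\cI$ has a filtration whose quotients are complexes
$C^\nu$. By Theorem~\ref{thm:acyclic}, its homology lies in degree $0$.

In particular $H_1(C/C^\cI)=0$, so the map $H_0(C^\cI)\to H_0(C)=H_{2k}(\Mb_{0,n})$ is
injective. Its image is $\Lambda^\cI$ by definition. We obtain equivariant isomorphisms
\begin{equation}\label{eq:H0}
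H_0(C^\cI)\cong\Lambda^\cI,\qquad H_0(C^\cJ/C^\cI)\cong\Lambda^\cJ/\Lambda^\cI .
\end{equation}
Thus $C^\lambda$ is an $S_n$-equivariant resolution of $Q_n^\lambda$. Part (1) follows
from Theorems~\ref{thm:acyclic} and~\ref{thm:count}. Taking the equivariant Euler
characteristic gives $\ch Q_n^\lambda=G_n^\lambda$, and Theorem~\ref{thm:signed} then
gives (2).

For (3), splitting a part increases the number of parts, so
\[
C^{\{\ell(\nu)\ge r\}}/C^{\{\ell(\nu)\ge r+1\}}=\bigoplus_{\ell(\nu)=r}C^\nu
\]
as complexes. Apply \eqref{eq:H0}. Formula \eqref{eq:intro-dim} follows from (1), because a
partition with $r$ parts and multiplicities $m_a$ has $r!/(m_1!\,m_2!\cdots)$ orderings.
Finally, (4) follows from Theorem~\ref{thm:acyclic} and \eqref{eq:H0} by induction on
$|\cI|$.
\end{proof}

\begin{remark}
The conjecture in the last section of \cite{RS} is a formula for $\dim Q^r_{k,n}$, and
\eqref{eq:intro-dim} evaluates this dimension for all $r,k,n$. We have written the answer in
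our own notation and have not compared it term by term with the expression printed there.
The sum of \eqref{eq:intro-dim} over $r$ concerns only Betti numbers, and it can be deduced
from \cite{Man,Get} by Lagrange inversion. Likewise, the specialization $u_a=t^a$ of
\eqref{eq:intro-ch} is another expression for the series computed in \cite{CKL2}. The content
of Theorem~\ref{thm:main} is that these formulas hold one graded piece at a time.
\end{remark}

Corollary~\ref{cor:small} now recovers the descriptions of $Q^1_{k,n}$ in \cite{Ram2} and of
$Q^2_{k,n}$ in \cite{RS}, and it gives the character of every $Q^3_{k,n}$. For example,
\[
\ch Q^3_{3,9}=h_3[h_3]+h_1h_2\,h_2[h_3]+h_2h_3h_4+h_3\,e_2[h_3],
\]
of dimension $280+2520+1260+840=4900$. Theorem~\ref{thm:perm} yields the following.

\begin{corollary}
If no part of $\lambda$ occurs more than twice, then $Q_n^\lambda$ is a permutation
representation of $S_n$. In particular, $Q^3_{k,n}$ is a permutation representation whenever
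$k$ is not divisible by $3$.
\end{corollary}

The hypothesis cannot be dropped, since $Q_9^{(1,1,1)}=Q^3_{3,9}$ is not a permutation
representation \cite[\S1.2]{RS}.

We end by returning to the relations. Choose a stratum of dimension $k+1$, a vertex of its
tree, and four edges at that vertex. The cross-ratio of the four corresponding points is a
rational function on the closed stratum. Its divisor is a linear relation among
$k$-dimensional strata, called a \emph{Kontsevich--Manin relation}.

\begin{corollary}
Let $\cI$ be an ideal. Every linear relation in $H_{2k}(\Mb_{0,n})$ among strata with types in
$\cI$ is a linear combination of Kontsevich--Manin relations that involve only strata with
types in $\cI$.
\end{corollary}

\begin{proof}
By \eqref{eq:H0}, the space of such relations is $\partial C_1^\cI$. A tree of defect $1$ has a
single vertex $v$ with $\delta(v)=1$, and $H^1(\M_{\Fl(v)})$ is spanned by logarithmic
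differentials of cross-ratios. The residues of such a form are the coefficients of the divisor
of the cross-ratio. So its boundary is, up to a scalar, a Kontsevich--Manin relation, and this
boundary lies in $C_0^\cI$.
\end{proof}

\appendix

\section{Data}

Table~\ref{tbl:dim} lists the values of \eqref{eq:count} for $1\le k\le4$ and $5\le n\le10$.
The totals are the Betti numbers of $\Mb_{0,n}$. They satisfy Poincar\'e duality, which is not
apparent from the formula.

\begin{table}[ht]
\caption{The dimensions of $Q_n^\lambda$.}\label{tbl:dim}
\begin{tabular}{lrrrrrr}
\toprule
$\lambda$ & $n=5$ & $n=6$ & $n=7$ & $n=8$ & $n=9$ & $n=10$\\
\midrule
$(1)$ & 5 & 16 & 42 & 99 & 219 & 466\\
\midrule
$(2)$ & 1 & 6 & 22 & 64 & 163 & 382\\
$(1,1)$ & 0 & 10 & 105 & 651 & 3129 & 12951\\
$\dim H_4$ & 1 & 16 & 127 & 715 & 3292 & 13333\\
\midrule
$(3)$ & 0 & 1 & 7 & 29 & 93 & 256\\
$(2,1)$ & 0 & 0 & 35 & 406 & 2730 & 14022\\
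$(1,1,1)$ & 0 & 0 & 0 & 280 & 4900 & 48895\\
$\dim H_6$ & 0 & 1 & 42 & 715 & 7723 & 63173\\
\midrule
$(4)$ & 0 & 0 & 1 & 8 & 37 & 130\\
$(3,1)$ & 0 & 0 & 0 & 56 & 714 & 5202\\
$(2,2)$ & 0 & 0 & 0 & 35 & 441 & 3171\\
$(2,1,1)$ & 0 & 0 & 0 & 0 & 2100 & 39270\\
$(1,1,1,1)$ & 0 & 0 & 0 & 0 & 0 & 15400\\
$\dim H_8$ & 0 & 0 & 1 & 99 & 3292 & 63173\\
\bottomrule
\end{tabular}
\end{table}

\begin{thebibliography}{CKL2}

\bibitem[BLL]{BLL} F.~Bergeron, G.~Labelle and P.~Leroux, \emph{Combinatorial species and
tree-like structures}, Cambridge University Press, 1998.

\bibitem[BM]{BM} J.~Bergstr\"om and S.~Minabe, On the cohomology of moduli spaces of (weighted)
stable rational curves, \emph{Math. Z.} 275 (2013), arXiv:1111.6438.

\bibitem[CK]{CK} J.~Choi and Y.-H.~Kiem, Cohomology of moduli spaces of pointed curves,
arXiv:2608.24052.

\bibitem[CKL1]{CKL1} J.~Choi, Y.-H.~Kiem and D.~Lee, Representations on the cohomology of
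$\Mb_{0,n}$, arXiv:2203.05883.

\bibitem[CKL2]{CKL2} J.~Choi, Y.-H.~Kiem and D.~Lee, Recursive algorithm and log-concavity of
representations on the cohomology of $\Mb_{0,n}$, arXiv:2408.10728.

\bibitem[Dot]{Dot} V.~Dotsenko, Homotopy invariants for $\Mb_{0,n}$ via Koszul duality,
\emph{Invent. Math.} 228 (2022).

\bibitem[Gai]{Gai} G.~Gaiffi, Nested sets, set partitions and Kirkman--Cayley dissection
numbers, \emph{European J. Combin.} 43 (2015).

\bibitem[Ges]{Ges} I.~M.~Gessel, Lagrange inversion, \emph{J. Combin. Theory Ser. A} 144 (2016).

\bibitem[Get]{Get} E.~Getzler, Operads and moduli spaces of genus $0$ Riemann surfaces, in
\emph{The moduli space of curves}, Progr. Math. 129, Birkh\"auser, 1995.

\bibitem[GK]{GK} E.~Getzler and M.~M.~Kapranov, Modular operads, \emph{Compositio Math.} 110
(1998).

\bibitem[Kap]{Kap} M.~M.~Kapranov, Veronese curves and Grothendieck--Knudsen moduli space
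$\overline M_{0,n}$, \emph{J. Algebraic Geom.} 2 (1993).

\bibitem[Kee]{Kee} S.~Keel, Intersection theory of moduli space of stable $n$-pointed curves of
genus zero, \emph{Trans. Amer. Math. Soc.} 330 (1992).

\bibitem[KM]{KM} M.~Kontsevich and Yu.~Manin, Gromov--Witten classes, quantum cohomology, and
enumerative geometry, \emph{Comm. Math. Phys.} 164 (1994).

\bibitem[Mac]{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed.,
Oxford University Press, 1995.

\bibitem[Man]{Man} Yu.~Manin, Generating functions in algebraic geometry and sums over trees, in
\emph{The moduli space of curves}, Progr. Math. 129, Birkh\"auser, 1995.

\bibitem[MW]{MW} R.~Moerman and L.~K.~Williams, Grass(mannian) trees and forests: Variations of
the exponential formula, with applications to the momentum amplituhedron, arXiv:2112.02061.

\bibitem[PS]{PS} C.~Peters and J.~Steenbrink, \emph{Mixed Hodge structures}, Springer, 2008.

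\bibitem[Ram1]{Ram1} R.~Ramadas, Hurwitz correspondences on compactifications of $\M_{0,N}$,
\emph{Adv. Math.} 323 (2018), arXiv:1510.07277.

\bibitem[Ram2]{Ram2} R.~Ramadas, \emph{Dynamics on the moduli space of pointed rational curves},
Ph.D. thesis, University of Michigan, 2017.

\bibitem[RS]{RS} R.~Ramadas and R.~Silversmith, Two-dimensional cycle classes on $\Mb_{0,n}$,
arXiv:2004.05491.

\bibitem[Yuz]{Yuz} S.~Yuzvinsky, Cohomology bases for the De Concini--Procesi models of
hyperplane arrangements and sums over trees, \emph{Invent. Math.} 127 (1997).

\end{thebibliography}

\end{document}
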